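\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Exceptional sets for restricted projections in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Project a Borel set $E\subset\R^n$ to the $m$-th order tangent spaces of a non-degenerate curve. Gan, Guo and Wang showed that almost every projection has dimension $\min\{m,\dim E\}$. For all $n$ and $m$, we bound the Hausdorff dimension of the set of parameters at which the projection has dimension less than $s$. We obtain the sharp bound for every Borel set when $\dim E$ and $s$ are close to $m$, and for all values of $\dim E$ and $s$ when the Hausdorff and packing dimensions of $E$ agree. The proof does not use decoupling.
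\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R^n$ be a Borel set and let $1\le m<n$. By the theorem of Marstrand and Mattila (see \cite{Mat}), the orthogonal projection of $E$ to almost every $m$-dimensional subspace has Hausdorff dimension $\min\{m,\dim E\}$. One can ask for more in two ways: confine the subspaces to a curve in the Grassmannian, or bound the dimension of the set of bad subspaces. We study the two questions together.

A smooth curve $\gamma:[-1,1]\to\R^n$ is \emph{non-degenerate} if $\gamma'(\theta),\dots,\gamma^{(n)}(\theta)$ are linearly independent for every $\theta$. The model is the moment curve $(\theta,\theta^2/2!,\dots,\theta^n/n!)$. Write $\Pi_\theta$ for the orthogonal projection to the span of $\gamma'(\theta),\dots,\gamma^{(m)}(\theta)$. Gan, Guo and Wang \cite{GGW} used decoupling to prove that
\begin{equation}\label{GGW}
\dim\Pi_\theta(E)=\min\{m,\dim E\}\qquad\text{for almost every }\theta.
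\end{equation}
The case $n=3$ was conjectured by F\"assler and Orponen \cite{FO} and settled in \cite{KOV,PYZ,GGM,GGGHMW}. Jeon and Oh \cite{JO} recently showed that almost every projection has positive measure if $\dim E>m$.

Put $\alpha=\dim E$, and for $0<s\le\min\{\alpha,m\}$ consider the exceptional set
\[
\cE_s=\{\theta\in[-1,1]:\dim\Pi_\theta(E)<s\}.
\]
In the plane, the sharp bound is $\dim\cE_s\le(2s-\alpha)_+$. It is due to Orponen and Shmerkin \cite{OS} when $E$ has equal Hausdorff and packing dimensions, and to Ren and Wang \cite{RW} in general. For $n\ge3$, the best explicit bounds that we know of are
\begin{equation}\label{known}
\dim\cE_s\le
\begin{cases}
s & \text{if } m=1\quad\text{\cite{PYZ,Zahl}},\\
(1+\frac{s-\alpha}2)_+ & \text{if }(n,m)=(3,1)\quad\text{\cite{GGM}, as quoted in \cite{Xie}},\\
(1+s-\alpha)_+ & \text{if }(n,m)=(3,2)\quad\text{\cite{GGGHMW}}.
\end{cases}
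\end{equation}
The papers \cite{OS2,CSWZ} treat fractal families of subspaces under a local non-concentration hypothesis, which an exceptional set need not satisfy.

Our first result applies to all Borel sets.

\begin{theorem}\label{thm1}
Let $1\le m<n$, let $\gamma$ be non-degenerate, and let $E\subset\R^n$ be a Borel set of dimension $\alpha$. Let $0<s\le\min\{\alpha,m\}$.
\begin{enumerate}
\item[(a)] We have
$\displaystyle\dim\cE_s\le\frac{(ns-m\alpha)_+}{\max\{(n-m)s,\ m(n-m-\alpha+s)\}}$.
\smallskip
\item[(b)] If $m=1$ or $m=n-1$, then $\displaystyle\dim\cE_s\le\frac{(ns-m\alpha)_+}{n-1}$.
\smallskip
\item[(c)] We have $\displaystyle\dim\cE_s\le\max\Big\{2s-\alpha-m+1,\ \frac{2n}{2n+1}\Big\}$.
\end{enumerate}
\end{theorem}

The bound in (a) is at most $s/m$, so it implies \eqref{GGW}. It also shows that the identity in \eqref{GGW} fails on a set of dimension at most $\min\{\frac\alpha m,\frac{n-\alpha}{n-m}\}$. If $|\alpha-m|\le\frac1{2n+1}$, then (c) gives the bound $1-|\alpha-m|$ for this set.

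In $\R^3$, part (b) gives $(3s-\alpha)_+/2$ for lines and $(3s-2\alpha)_+/2$ for planes. This is strictly smaller than every nonzero bound in \eqref{known} when $s<\min\{\alpha,m\}$. The bound for lines is the projection counterpart of the circular Furstenberg conjecture of Green, Harris, Ou, Ren and Tammen \cite{GHORT}; see \cite{Xie} for the status of that conjecture.

To describe the sharp exponents, let $0<\alpha<n$ and $0<t<1$. Put
\begin{equation}\label{dk}
d_k=\min\{1,(\lambda-kt)_+\}\quad(1\le k\le n),\qquad F(\alpha,t)=d_1+\dots+d_m,
\end{equation}
where $\lambda$ is chosen so that $d_1+\dots+d_n=\alpha$. This condition determines the $d_k$.

\begin{theorem}\label{thm2}
Let $1\le m<n$, let $\gamma$ be non-degenerate, and let $E\subset\R^n$ be a Borel set whose Hausdorff and packing dimensions both equal $\alpha\in(0,n)$. Then for $0<t<1$,
\[
\dim\{\theta:\dim\Pi_\theta(E)<F(\alpha,t)\}\le t.
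\]
\end{theorem}

\begin{theorem}\label{thm3}
Let $\gamma$ be the moment curve. For all $\alpha\in(0,n)$ and $t\in(0,1)$ there is a compact set $E$, of Hausdorff and packing dimension $\alpha$, such that
\[
\dim\{\theta:\dim\Pi_\theta(E)\le F(\alpha,t)\}\ge t.
\]
\end{theorem}

Thus Theorem \ref{thm2} is sharp. In $\R^3$, it bounds $\dim\cE_s$ by $\max\{0,s-\frac\alpha3,2s-\alpha\}$ for lines and by $\max\{0,s-\frac{2\alpha}3,2s-\alpha-1\}$ for planes. Moreover,
\[
2F(\alpha,t)-\alpha\le m-1+d_m-d_{m+1}\le m-1+t,
\]
so Theorem \ref{thm1}(c) is sharp whenever the first term attains the maximum. We do not know whether Theorem \ref{thm2} holds for all Borel sets when $n\ge 3$ and $t<\frac{2n}{2n+1}$. Our method concerns dimension only, and does not recover the positive measure theorem of \cite{JO}.

We encode a potential counterexample in a submodular Lipschitz function of $n$ scale parameters, one for each derivative of $\gamma$. The planar theorem of Ren and Wang, which is our only deep input, constrains the gradient of this function almost everywhere. The main work is to integrate these constraints along paths that lie in a null set. Submodularity for anisotropic covering numbers was used by B\'enard and He \cite{BH}, and multi-parameter Lipschitz branching functions by Cohen, Pohoata and Zakharov \cite{CPZ}. Linearizing over short ranges of scales is familiar from the work of Hochman and Shmerkin \cite{HS}.

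\medskip
\noindent\textbf{Notation.}
\begin{enumerate}
\item We write $A\lesssim B$ for $A\le CB$, and $x_+=\max\{x,0\}$.
\item The standard basis of $\R^n$ is $\be_1,\dots,\be_n$, and $\one=(1,\dots,1)$. Inside a vector, $c^k$ means that the entry $c$ is repeated $k$ times. The symbols $\le,\vee,\wedge$ act coordinatewise.
\item The essential support of a function $f$ is $\supp f$. It is a closed set.
\item Throughout, $0<t<1$ and $\kappa=1-t$.
\end{enumerate}

\section{Idea of the proof}

Let
\[
\Delta=\{a\in[0,1]^n:a_1\ge\dots\ge a_n\},\qquad g_k(a)=a_k-a_{k+1}\quad(1\le k<n).
\]
We call the $g_k(a)$ the \emph{gaps} of $a$. Put $\ell_k(\theta,x)=\gamma^{(k)}(\theta)\cdot x$. At a small scale $\delta$, a vector $a\in\Delta$ determines the box
\[
B_\theta(a)=\{x\in\R^n:|\ell_k(\theta,x)|\le\delta^{a_k}\text{ for }1\le k\le n\}.
\]
In the next definition, $\delta^{H(a)}$ stands for the typical mass of a translate of $B_\theta(a)$ under a measure on $E$. Likewise, $\delta^{T(b)}$ stands for the typical mass of a $\delta^b$-interval under a measure on $\cE_s$.

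Call $(p,q)\in[0,1]^2$ \emph{$\tau$-admissible} if $q=0$, or $p=1$, or $p\ge q+\tau$. Equivalently,
\begin{equation}\label{adm}
p\ge\min\{p+q,\ (p+q+\tau)/2,\ 1\}.
\end{equation}

\begin{definition}
A \emph{$t$-profile} consists of a nondecreasing $1$-Lipschitz function $T$ on $[0,1]$ with $T(0)=0$ and $T(b)\ge tb$, and a function $H:\Delta\to\R$ with the following properties.
\begin{enumerate}
\item[(P1)] $H(0)=0$, and $0\le H(a')-H(a)\le\sum_k(a_k'-a_k)$ if $a\le a'$.
\item[(P2)] $H(a\vee a')+H(a\wedge a')\le H(a)+H(a')$.
\item[(P3)] For almost every $a$, if $b=g_k(a)$ is the largest gap and $T'(b)>0$, then $(\partial_kH(a),\partial_{k+1}H(a))$ is $T'(b)$-admissible.
\item[(P4)] For almost every $u\in(0,1)$ there is $\pi=\pi(u)\in[0,1]^n$ such that
\[
H(a)=H(u\one)+\pi\cdot(a-u\one)+o(|a-u\one|)\qquad(a\in\Delta),
\]
and every pair $(\pi_k,\pi_{k+1})$ is $t$-admissible.
\end{enumerate}
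\end{definition}

We mostly use (P2) in the following form: if some coordinates are raised between fixed values, the resulting increment of $H$ is a nonincreasing function of the other coordinates. Write
\[
h(u)=H(u\one),\qquad Z_k(c,w)=H(c^k,w^{n-k}),\qquad Z=Z_m,\qquad\beta(b)=b-T(b).
\]
The function $\beta$ is nondecreasing and $\beta(b)\le\kappa b$.

\begin{proposition}\label{exist}
If $\dim\cE_s>t$, then there is a $t$-profile with $Z(1,0)<s$ and $h(u)\ge\alpha u$ for all $u$. If $E$ also has packing dimension $\alpha$, then we can take $h(u)=\alpha u$.
\end{proposition}

Define functions $p,q:[0,1]\to[0,1]$ almost everywhere by
\begin{equation}\label{pq}
p(u)=\frac1m\frac{d}{du}Z(u,0),\qquad q(u)=\frac1{n-m}\frac d{du}Z(1,u).
\end{equation}
Their integrals are $\bar p=Z(1,0)/m$ and $\bar q=(h(1)-Z(1,0))/(n-m)$. We call the profile \emph{reduced} if $0\in\supp q$ and $1\in\supp(1-p)$.

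\begin{theorem}\label{core}
Every reduced $t$-profile satisfies:
\begin{enumerate}
\item[(a)] $\bar p-\bar q\ge t(1-\bar q)$ and $\bar p-\bar q\ge t\bar p$;
\item[(b)] $\bar p-\bar q\ge t$, if $m\in\{1,n-1\}$;
\item[(c)] $2Z(1,0)\ge h(1)+m-1+t$, if $t>\frac{2n}{2n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm1}, assuming Proposition \ref{exist} and Theorem \ref{core}]
Let $0<t<\dim\cE_s$, and take the profile from Proposition \ref{exist}. Let $w$ be maximal with $Z(1,w)=Z(1,0)$. Let $c\in[w,1]$ be minimal with $Z(1,w)=Z(c,w)+m(1-c)$. If $L=c-w>0$, then
\[
a\mapsto\frac{H(w\one+La)-h(w)}L,\qquad b\mapsto\frac{T(Lb)}L
\]
is a $t$-profile. It is reduced, because for $0<r\le L$ we have $Z(c,w)-Z(c-r,w)<mr$ and
\[
Z(c,w+r)-Z(c,w)\ge Z(1,w+r)-Z(1,w)>0.
\]

Each inequality in Theorem \ref{core} can be written as $Z(1,0)\ge\lambda h(1)+d$ with $0\le\lambda\le1$. Applying it to the rescaled profile gives, for the original one,
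\begin{align*}
s>Z(1,0)&\ge(1-\lambda)h(w)+\lambda h(c)+dL+m(1-c)\\
&\ge\alpha w+(\lambda\alpha+d)L+m(1-c).
\end{align*}
This also holds if $L=0$. Since $s\le\min\{\alpha,m\}$, it follows that $s>\lambda\alpha+d$. In other words, the inequalities of Theorem \ref{core} remain true with $(s,\alpha)$ in place of $(Z(1,0),h(1))$. Under this substitution,
\[
\bar p=\frac sm,\qquad\bar q=\frac{\alpha-s}{n-m},\qquad\bar p-\bar q=\frac{ns-m\alpha}{m(n-m)}.
\]
Solving for $t$ gives the three bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, assuming Proposition \ref{exist}]
For any $t$-profile, (P2) gives
\begin{align*}
Z(u+r,0)-Z(u,0)&\ge Z(u+r,u)-h(u),\\
Z(1,u+r)-Z(1,u)&\le h(u+r)-Z(u+r,u).
\end{align*}
Hence, by (P4), almost everywhere
\begin{equation}\label{diag}
mp\ge\pi_1+\dots+\pi_m,\qquad(n-m)q\le\pi_{m+1}+\dots+\pi_n.
\end{equation}

If the theorem fails, there is a $t$-profile with $h(u)=\alpha u$ and $Z(1,0)<F(\alpha,t)$. Then $\sum\pi_k=\alpha=\sum d_k$. If $\pi_k\le d_k$ for all $k>m$, we get $\pi_1+\dots+\pi_m\ge F(\alpha,t)$. Otherwise $\pi_k>d_k\ge0$ for some $k>m$. Downward induction then gives $\pi_j\ge\min\{1,\pi_{j+1}+t\}\ge d_j$ for all $j<k$, and we reach the same conclusion. Integrating \eqref{diag} gives $Z(1,0)\ge F(\alpha,t)$, a contradiction.
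\end{proof}

Profiles have a symmetry that halves the remaining work. Put
\[
a^*=(1-a_n,\dots,1-a_1),\qquad H^*(a)=H(a^*)-h(1)+\sum_ka_k.
\]
We have $g_k(a^*)=g_{n-k}(a)$ and $\partial_kH^*(a)=1-\partial_{n+1-k}H(a^*)$, and the map $(p,q)\mapsto(1-q,1-p)$ preserves admissibility. So $(H^*,T)$ is again a $t$-profile. If we also replace $m$ by $n-m$, the functions in \eqref{pq} become $1-q(1-u)$ and $1-p(1-u)$, respectively. In particular, reduced profiles stay reduced. We refer to this symmetry as \emph{duality}.

Here is the mechanism behind Theorem \ref{core}. Suppose that $\partial_lH>0$ at a point where the gaps $g_i,\dots,g_{l-1}$ all equal the largest gap $b$. If (P3) could be applied to all of these gaps at once, it would give $\partial_kH\ge T'(b)$ successively for $k=l-1,\dots,i$. We could then integrate in $b$, keeping $a_l$ fixed. We call this a \emph{sweep}. When $l-i\ge2$ such points form a null set, about which (P3) says nothing directly. Section \ref{sec:one} uses (P2) to overcome this, Section \ref{sec:gen} concatenates sweeps, and Section \ref{sec:out} proves Theorem \ref{core}. We first construct the profile.

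\section{Construction of the profile}

This section proves Proposition \ref{exist}.

\subsection{The limit functions}
Choose $s'<s$ with $\dim\cE_{s'}>t$. For each large integer $j$, Frostman's lemma gives a probability measure $\mu$ on a compact set $K\subset E$ with $\mu(B(x,r))\lesssim_j r^{\alpha-1/j}$. By restricting $\mu$, we may assume that $|\ell_k(\theta,x-x')|\le1$ for $x,x'\in K$. If $E$ has packing dimension $\alpha$, we may also assume that $K$ has upper box dimension less than $\alpha+1/j$.

The set $\{\theta:\dim\Pi_\theta(K)<s'\}$ contains $\cE_{s'}$. It is Borel, because the Hausdorff contents of $\Pi_\theta(K)$ are upper semicontinuous in $\theta$. So it carries a probability measure $\nu$ with $\nu(B(\theta,r))\lesssim_j r^t$. By the mass distribution principle, $(\mu\times\nu)$-almost every $(x,\theta)$ satisfies
\begin{equation}\label{heavy}
\mu\big(x+B_\theta(1^m,0^{n-m})\big)\ge\delta^{s'}
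\end{equation}
for infinitely many dyadic $\delta$. By Borel--Cantelli, there are arbitrarily small $\delta$ for which \eqref{heavy} holds on a set of measure at least $|\log\delta|^{-2}$.

For $a\in\Delta\cap2^{-j}\mathbb Z^n$ and $b\in[0,1]\cap2^{-j}\mathbb Z$, consider the numbers
\[
\log_\delta\mu(x+B_\theta(a)),\qquad\log_\delta\nu(B(\theta,\delta^b)).
\]
They lie in $[0,n+1]$ outside a set of pairs of measure $O(\delta)$. Take $\delta=\delta_j$ very small in terms of all previous choices. By pigeonholing, there is a compact set $G\subset K\times[-1,1]$ with $(\mu\times\nu)(G)\ge\delta^{1/j}$ on which \eqref{heavy} holds and these numbers are within $1/j$ of constants $H_j(a)$ and $T_j(b)$. Below, $o(1)$ refers to $j\to\infty$, and $G_\theta=\{x:(x,\theta)\in G\}$.

Let $\cP_\theta(a)$ be the partition of $\R^n$ that records, for each $k$, the dyadic interval of length in $(\delta^{a_k}/2,\delta^{a_k}]$ containing $\ell_k(\theta,x)$. For $a$ in the grid, each cell meeting $G_\theta$ has mass at most $\delta^{H_j(a)-o(1)}$. There are at most $\delta^{-H_j(a)-o(1)}$ such cells: pick a point $x\in G_\theta$ in each, and note that the boxes $x+B_\theta(a)$ have bounded overlap.

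Fix $\theta$ with $\mu(G_\theta)\ge\delta^{1/j}$. By these two bounds, the Shannon entropy of $\cP_\theta(a)$ for the normalized restriction of $\mu$ to $G_\theta$ equals $(H_j(a)+o(1))\log(1/\delta)$. The partition $\cP_\theta(a\vee a')$ is the join of $\cP_\theta(a)$ and $\cP_\theta(a')$, and both of these refine $\cP_\theta(a\wedge a')$. The standard entropy inequalities therefore give (P1) and (P2) for $H_j$, up to $o(1)$. In the same way, $T_j$ is nondecreasing and $1$-Lipschitz up to $o(1)$, with $T_j(0)=o(1)$.

Along a subsequence, $H_j$ and $T_j$ converge uniformly to functions $H$ and $T$. Rounding $a$ and $b$ to the grid, we obtain
\begin{equation}\label{unif}
\mu(x+B_\theta(a))=\delta^{H(a)+o(1)},\qquad\nu(B(\theta,\delta^b))=\delta^{T(b)+o(1)},
\end{equation}
uniformly for $(x,\theta)\in G$, $a\in\Delta$ and $b\in[0,1]$. If $a_n>0$, the first estimate also holds for bounded enlargements of $B_\theta(a)$, since these lie in $B_\theta(a-o(1)\one)$.

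The Frostman bounds give $h(u)\ge\alpha u$ and $T(b)\ge tb$, and \eqref{heavy} gives $Z(1,0)\le s'$. Under the packing hypothesis, the bound on the box dimension of $K$ gives $h(u)\le\alpha u$. It remains to prove (P3) and (P4).

\subsection{The planar input}
A family of dyadic $\rho$-squares is a \emph{$(\rho,\sigma,C)$-set} if every ball of radius $r\ge\rho$ meets at most a fraction $Cr^\sigma$ of them. For dyadic $\rho$-tubes, the same definition is applied in the plane of slopes and intercepts.

\begin{theorem}[{Ren--Wang \cite[Theorem 4.1]{RW}}]\label{RW}
Let $0<\sigma\le2$, $0<\tau\le1$ and $\eps>0$. There is $\eta>0$ such that the following holds for small dyadic $\rho$. Suppose that for each square in a $(\rho,\sigma,\rho^{-\eta})$-set in $[0,1]^2$ we are given a $(\rho,\tau,\rho^{-\eta})$-set of $\sim M$ dyadic tubes meeting it. Then the number of distinct tubes is $\gtrsim\rho^{\eps-\min\{\sigma,(\sigma+\tau)/2,1\}}M$.
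\end{theorem}

\begin{lemma}\label{local}
Let $0<\sigma\le2$, $0<\tau\le1$ and $0<d<\min\{\sigma,(\sigma+\tau)/2,1\}$. There is $\eta>0$ with the following property. Let $a\in\operatorname{int}\Delta$, $b=g_k(a)$ and $0<w\le b$. Assume that the other gaps of $a$ are at most $b-w$, and that for $0\le r\le w$ we have $a+r(\be_k+\be_{k+1})\in\Delta$ and
\begin{equation}\label{frost}
\begin{split}
H(a+r(\be_k+\be_{k+1}))-H(a)&\ge\sigma r-\eta w,\\
T(b+r)-T(b)&\ge\tau r-\eta w.
\end{split}
\end{equation}
Then $H(a+w\be_k)-H(a)\ge dw$.
\end{lemma}

\begin{proof}
Suppose not, and put $\rho=\delta^w$. Taylor's formula gives
\begin{equation}\label{taylor}
\ell_i(\theta,x)=\sum_{r=0}^{n-i}\frac{(\theta-\theta_0)^r}{r!}\ell_{i+r}(\theta_0,x)+O(|\theta-\theta_0|^{n-i+1}|x|).
\end{equation}
By non-degeneracy, $|x|\lesssim\delta^{a_n'}$ on $B_{\theta_0}(a')$. It follows that $B_\theta(a')$ and $B_{\theta_0}(a')$ lie in bounded dilates of each other if $|\theta-\theta_0|\le\delta^b$ and all gaps of $a'$ are at most $b$. This applies to $a'=a+r(\be_k+\be_{k+1})$ for $0\le r\le w$.

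By \eqref{unif} and pigeonholing, there is an interval $J\subset[-1,1]$ of length $\delta^b$ such that both $\nu(J)$ and the measure of $G^J=G\cap(\R^n\times J)$ are $\delta^{T(b)+o(1)}$. Let $\theta_0$ be its left endpoint. Consider the cells $Q\in\cP_{\theta_0}(a)$ that meet $\bigcup_{\theta\in J}G_\theta$. By \eqref{unif} and the comparability of boxes, there are at most $\delta^{-H(a)-o(1)}$ of them, and each has mass at most $\delta^{H(a)-o(1)}$.

Call $Q$ \emph{bad} for $\theta\in J$ if $G_\theta\cap Q$ meets more than $\rho^{-d}$ cells of $\cP_\theta(a+w\be_k)$. Each of these cells meets $O(1)$ cells $Q$. So the cells that are bad for $\theta$ have total mass at most
\[
\rho^d\delta^{-H(a+w\be_k)+H(a)-o(1)}\le\delta^c
\]
for some fixed $c>0$. Removing the corresponding pairs $(x,\theta)$ from $G^J$ therefore has a negligible effect. Some cell $Q$ and some compact subset $G'\subset Q\times J$ of the remainder satisfy $(\mu\times\nu)(G')\ge\delta^{H(a)+T(b)+o(1)}$. In particular, $\mu(Q)=\delta^{H(a)+o(1)}$.

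Let $x_Q$ be the lower corner of $Q$, and introduce the variables
\[
y=\big(\delta^{-a_k}\ell_k(\theta_0,x-x_Q),\ \delta^{-a_{k+1}}\ell_{k+1}(\theta_0,x-x_Q)\big),\qquad\lambda=\delta^{-b}(\theta-\theta_0).
\]
By \eqref{taylor} and the assumption on the gaps,
\[
\delta^{-a_k}\ell_k(\theta,x-x_Q)=y_1+\lambda y_2+O(\rho).
\]
Restrict $\mu/\mu(Q)$ and $\nu/\nu(J)$ to the two projections of $G'$, and push them forward to measures $\mu'$ on $[0,1]^2$ and $\nu'$ on $[0,1]$. They have mass at most $1$. By \eqref{unif}, \eqref{frost} and the comparability of boxes, they give mass at most $\rho^{-2\eta}r^\sigma$ and $\rho^{-2\eta}r^\tau$, respectively, to balls of radius $r\ge\rho$. The image $G''$ of $G'$ has $(\mu'\times\nu')$-measure at least $\rho^\eta$. For each $\lambda$, the values of $y_1+\lambda y_2$ on the section $G''_\lambda$ lie in $O(\rho^{-d})$ intervals of length $\rho$.

Round $\rho$ to a dyadic number. Pigeonhole a family $\mathcal S$ of $\rho$-squares of $\mu'$-mass $\sim m_1$ and a family $\Lambda$ of $\rho$-intervals of $\nu'$-mass $\sim m_2$, whose product carries a part of $G''$ of measure at least $\rho^{2\eta}$. In each interval of $\Lambda$, choose $\lambda$ for which $\mu'(G''_\lambda\cap\bigcup\mathcal S)$ is at least its $\nu'$-average over that interval. Declare the interval incident to the squares of $\mathcal S$ that meet this section.

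There are $\gtrsim\rho^{2\eta}/(m_1m_2)$ incidences, while $\#\mathcal S\lesssim1/m_1$ and $\#\Lambda\lesssim1/m_2$. Hence, for some $M\gtrsim\rho^{2\eta}/m_2$, at least $\rho^{3\eta}/m_1$ squares have $\sim M$ incidences each. These squares form a $(\rho,\sigma,\rho^{-O(\eta)})$-set. Each incidence gives a dyadic tube through the square, along a line $y_1+\lambda y_2=\text{const}$. The tubes given to any one of these squares form a $(\rho,\tau,\rho^{-O(\eta)})$-set. The total number of tubes is $\lesssim\rho^{-d}\#\Lambda\lesssim\rho^{-d-2\eta}M$. For small $\eta$, this contradicts Theorem \ref{RW}.
\end{proof}

\subsection{Proof of (P3) and (P4)}
For almost every $a$, the largest gap $b=g_k(a)$ is unique, $H$ is differentiable at $a$, and $T$ is differentiable at $b$. Put $\sigma=\partial_kH(a)+\partial_{k+1}H(a)$ and $\tau=T'(b)$. If both are positive, Lemma \ref{local} with $w\to0$ gives \eqref{adm}. Otherwise there is nothing to prove. This establishes (P3).

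For (P4), let $\sigma_{k,w}$ be the derivative of $Z_k(\cdot,w)$, where $w$ is rational. By (P2) it is nonincreasing in $w$, almost everywhere. Put $\sigma_k(u)=\inf_{w<u}\sigma_{k,w}(u)$. Move from $a_n\one$ to $a$ by raising the first $k$ coordinates from $a_{k+1}$ to $a_k$, for $k=n-1,\dots,1$. By (P2), the increment at step $k$ is at most $\int_{a_{k+1}}^{a_k}\sigma_{k,w}$ for every rational $w\le a_n$. It is at least
\[
Z_k(a_k,a_{k+1})-h(a_{k+1})\ge\int_{a_{k+1}}^{a_k}\sigma_k.
\]
The last inequality is clear for rational $a_{k+1}$, and follows in general by continuity.

Let $u$ be a Lebesgue point of $h'$, of all $\sigma_k$, and of all $\sigma_{k,w}$ with $w<u$. The two bounds give
\[
H(a)=h(u)+h'(u)(a_n-u)+\sum_{k<n}\sigma_k(u)g_k(a)+o(|a-u\one|).
\]
This is the required expansion, and $\pi\in[0,1]^n$ by (P1).

Fix $k$ and $0<\tau<t$. For small $w>0$, let $b$ minimize $T(b)-\tau b$ on $[2w,1]$. Then $(t-\tau)b\le2w$, and $T(b+r)-T(b)\ge\tau r$ for $0\le r\le w$. Take $a$ with $a_n=u$, with $g_k(a)=b$, and with all other gaps equal to $w$. Since $|a-u\one|=O(w)$, condition \eqref{frost} holds with $\sigma=\pi_k+\pi_{k+1}$ once $w$ is small. Lemma \ref{local} shows that $(\pi_k,\pi_{k+1})$ is $\tau$-admissible. Letting $\tau\to t$ proves (P4), and with it Proposition \ref{exist}. \qed

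\section{Sweeps and submodularity: Step one}\label{sec:one}

From now on, $(H,T)$ is an arbitrary $t$-profile. Fix $1\le i<l\le n$. Let $W$ be the set of $a\in\operatorname{int}\Delta$ for which $g_i(a),\dots,g_{l-1}(a)$ have a common value $b(a)$ and all other gaps are smaller. This is an open subset of a linear subspace, and we give it the Lebesgue measure of that subspace. Let $H_\eta(a)$ be the average of $H$ over $a+[-\eta,\eta]^n$. It is a $C^1$ function.

\begin{lemma}\label{wall}
For $i\le k<l$, as $\eta\to0$,
\[
\partial_{k+1}H_\eta(a)\,\big(T'(b(a))-\partial_kH_\eta(a)\big)_+\longrightarrow0\qquad\text{in }L^1_{\mathrm{loc}}(W).
\]
\end{lemma}

\begin{proof}
By (P2), the distributions $-\partial_j\partial_{j'}H$ with $j<j'$ are nonnegative measures on $\operatorname{int}\Delta$. Let $\omega$ be their sum, and put
\[
Q_a=a+[-5n\eta,5n\eta]^n,\qquad D_\eta(a)=\eta^{1-n}\omega(Q_a).
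\]
We first show that $D_\eta\to0$ in $L^1_{\mathrm{loc}}(W)$. Fix $v\in W$ and put $\tilde v=(v_1^2,\dots,v_n^2)$. The coordinates of $v$ are distinct, and the directional derivatives satisfy
\begin{equation}\label{identity}
-\sum_{j<j'}(v_j-v_{j'})^2\partial_j\partial_{j'}=\partial_v\partial_v-\partial_{\one}\partial_{\tilde v}.
\end{equation}
Let $\psi\ge0$ be a smooth bump function with $\psi\ge1$ on $[-5n,5n]^n$, and let $\psi_\eta=\eta^{-n}\psi(\cdot/\eta)$. By \eqref{identity},
\[
D_\eta\lesssim\eta\,(\partial_v\partial_v-\partial_{\one}\partial_{\tilde v})(H*\psi_\eta).
\]
Both $v$ and $\one$ are tangent to $W$. We may therefore integrate over $W$ against a test function $\chi\ge0$, and move one derivative in each term onto $\chi$. The gradient of $H*\psi_\eta$ is bounded uniformly in $\eta$, so $\int_W\chi D_\eta\lesssim_\chi\eta$.

Now fix $a\in W$ and write $b=b(a)$. Let $f_j(r)$ be the average of $\partial_jH$ over the slice $\{z\in Q_a:z_j=r\}$. The derivatives of $\partial_jH$ in the other coordinate directions are dominated by $\omega$. So the Poincar\'e inequality on the slices gives
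\begin{equation}\label{poinc}
\eta^{-n}\int_{Q_a}|\partial_jH(z)-f_j(z_j)|\,dz\lesssim D_\eta(a).
\end{equation}
In particular, the average $\bar f_j$ of $f_j$ over $[a_j-\eta,a_j+\eta]$ equals $\partial_jH_\eta(a)+O(D_\eta(a))$.

Put $\xi_j=4(j-k)$ for $j\le k$ and $\xi_j=4(j-k-1)$ for $j>k$. The $k$-th gap is the largest one throughout the cube $Q'=a+\eta\xi+[-\eta,\eta]^n\subset Q_a$. By (P3),
\[
\partial_{k+1}H(z)\,\big(T'(g_k(z))-\partial_kH(z)\big)_+=0\qquad\text{for almost every }z\in Q'.
\]
Average over $Q'$. Replace the partial derivatives by $f_{k+1}(z_{k+1})$ and $f_k(z_k)$ using \eqref{poinc}, and replace $T'(g_k(z))$ by $T'(b)$. The resulting average factors. Since $\xi_k=\xi_{k+1}=0$, Jensen's inequality gives
\[
\bar f_{k+1}\,(T'(b)-\bar f_k)_+\lesssim D_\eta(a)+\frac1\eta\int_{-2\eta}^{2\eta}|T'(b+r)-T'(b)|\,dr.
\]
Both terms on the right tend to $0$ in $L^1_{\mathrm{loc}}(W)$.
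\end{proof}

Say that an index $k$ is \emph{active} at $a$ if $a+r\be_k\in\Delta$ and $H(a+r\be_k)>H(a)$ for all small $r>0$. Say that it is \emph{deficient} at $a$ if $a-r\be_k\in\Delta$ and $H(a)-H(a-r\be_k)<r$ for all small $r>0$. These notions are dual. By (P2), an active index stays active when other coordinates are lowered, and a deficient index stays deficient when other coordinates are raised, as long as the points involved stay in $\Delta$.

\begin{lemma}\label{single}
Let $l$ be active at $a\in\Delta$, and let $0\le b_0<b_1$. Define $a(b)$ by replacing $a_k$ with $a_l+(l-k)b$ for $i\le k<l$. Suppose that, for $b_0<b<b_1$, this strictly lowers each of these coordinates and $g_k(a(b))<b$ for all $k\notin[i,l)$. Then
\begin{equation}\label{sweep1}
H(a(b_1))-H(a(b_0))\ge\sum_{k=i}^{l-1}(l-k)\big(T(b_1)-T(b_0)\big).
\end{equation}
Dually, let $i$ be deficient at $a$, and define $a(b)$ by replacing $a_k$ with $a_i-(k-i)b$ for $i<k\le l$. Suppose that, for $b_0<b<b_1$, this strictly raises each of these coordinates and the same gap condition holds. Then
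\begin{equation}\label{sweep2}
H(a(b_0))-H(a(b_1))\le\sum_{k=i+1}^{l}(k-i)\big(\beta(b_1)-\beta(b_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
By duality it suffices to prove \eqref{sweep1}. By continuity, we may assume that $b_0>0$ and that the strict inequalities hold on all of $[b_0,b_1]$. Fix a small $r_0>0$, so that $H(a+r_0\be_l)>H(a)$. Move $a$ into $\operatorname{int}\Delta$ by a perturbation of size less than $r_0$ that preserves all these strict inequalities. With $f(r)=H(a+r\be_l)$, the set $R=\{r\in(0,r_0):f'(r)>0\}$ has positive measure.

Define $a(b,r,z)$ by adding $r\in(0,r_0)$ to the coordinates $i,\dots,l$ of $a(b)$, and subtracting a very small $z_j\in(0,r_0)$ from each remaining coordinate $j$. Then $(b,r,z)$ are affine coordinates on an open subset of $W$. Every coordinate of $a(b,r,z)$ other than the $l$-th is strictly less than that of $a$. So (P2) gives, for $r\in R$,
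\[
\liminf_{\eta\to0}\partial_lH_\eta(a(b,r,z))\ge\lim_{\eta\to0}\frac{f(r+\eta)-f(r-\eta)}{2\eta}>0.
\]

Pass to a sequence $\eta\to0$ along which the convergence in Lemma \ref{wall} holds almost everywhere. For almost every $(b,r,z)$ with $r\in R$ and $T'(b)>0$, downward induction on $k$ gives
\[
\liminf\partial_kH_\eta(a(b,r,z))\ge T'(b)\qquad(i\le k<l).
\]
This is trivial when $T'(b)=0$. Fix $(r,z)$ for which it holds for almost every $b$. Integrating $\frac d{db}H_\eta(a(b,r,z))=\sum_{k=i}^{l-1}(l-k)\partial_kH_\eta$ and applying Fatou's lemma gives \eqref{sweep1} for the perturbed path. Finally, let $r_0\to0$.
\end{proof}

\section{Sweeps and submodularity: General steps}\label{sec:gen}

For $a\in\Delta$ and $0\le b\le1$, define
\[
a[b]_k=\min_{j\ge k}\big(a_j+(j-k)b\big).
\]
This is the largest vector below $a$ whose gaps are at most $b$. Its coordinates are concave and nondecreasing in $b$, with $a[0]=a_n\one$ and $a[1]=a$.

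Call $a$ \emph{unimodal above $b_0$} if $\{k:g_k(a)>b\}$ is a possibly empty interval of integers for every $b>b_0$. Call $l\ge2$ a \emph{lower corner above $b_0$} if $g_{l-1}(a)$ exceeds $b_0$ and all later gaps. We omit ``above $b_0$'' when $b_0=0$. Thus $a$ is unimodal exactly when its gaps are first nondecreasing and then nonincreasing. Dually, $i<n$ is an \emph{upper corner} if $g_i(a)$ exceeds $0$ and all earlier gaps.

\begin{lemma}\label{general}
If $a$ is unimodal above $b_0$ and its lower corners above $b_0$ are active, then
\begin{equation}\label{gen}
H(a)-H(a[b_0])\ge\sum_k\int_{b_0}^1\Big(\frac d{db}a[b]_k\Big)T'(b)\,db.
\end{equation}
In particular, if $a$ is unimodal, then
\begin{align}
H(a)-h(a_n)&\ge t\sum_k(a_k-a_n)&&\text{if all lower corners are active},\label{low}\\
h(a_1)-H(a)&\le\kappa\sum_k(a_1-a_k)&&\text{if all upper corners are deficient}.\label{up}
\end{align}
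\end{lemma}

\begin{proof}
Cut $[b_0,1]$ at the numbers $(a_k-a_j)/(j-k)$, and let $b$ range over one of the resulting open intervals. If no gap exceeds $b$, then $a[b]=a$. Otherwise, let $l-1$ be the last index whose gap exceeds $b$. Then $l$ is a lower corner above $b_0$.

By unimodality, the sequence $a_k+kb$ increases, then decreases until $k=l$, and then increases again; the first or last part may be absent. So the indices $k<l$ with $a_k+kb>a_l+lb$ form an interval $[i,l)$. On this interval $a[b]_k=a_l+(l-k)b<a_k$, and elsewhere $a[b]_k=a_k$. The gaps of $a[b]$ with indices outside $[i,l)$ are less than $b$. Lemma \ref{single} applies, and summing over the intervals gives \eqref{gen}.

Since $T(b)\ge tb$, every nonincreasing $\sigma\ge0$ satisfies
\begin{equation}\label{abel}
\int_0^1\sigma T'\ge t\int_0^1\sigma.
\end{equation}
This gives \eqref{low}, and \eqref{up} is its dual.
\end{proof}

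\begin{proposition}\label{kauf}
For $1\le k<n$ and $0\le w\le c\le1$,
\begin{align}
Z_k(c,w)&\ge\min_{w\le u\le c}\{h(u)+kt(c-u)\},\label{K}\\
Z_k(c,w)&\ge\min_{w\le u\le c}\{h(u)+k(c-u)-(n-k)\kappa(u-w)\}.\label{F}
\end{align}
\end{proposition}

\begin{proof}
Let $0<\eps<t$, and let $\zeta$ be the vector with first $k$ entries $t-\eps$ and remaining entries $\eps$. Let $a$ minimize $H(a)-\zeta\cdot a$ on the compact set of unimodal vectors in $\Delta\cap[w,c]^n$. If $l$ is a lower corner, then $a+r\be_l$ belongs to this set for small $r>0$, so $l$ is active by minimality. All entries of $\zeta$ are less than $t$, so \eqref{low} forces $a=a_n\one$. Comparing with the vector $(c^k,w^{n-k})$ and letting $\eps\to0$ gives \eqref{K}. Its dual is \eqref{F}.
\end{proof}

\begin{lemma}\label{persist}
The functions in \eqref{pq} satisfy, for $0\le v\le c\le1$,
\[
\int_v^cp\ge t(c-v)\ \text{ if }v\in\supp q,\qquad\int_v^cq\le\kappa(c-v)\ \text{ if }c\in\supp(1-p).
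\]
\end{lemma}

\begin{proof}
By duality it suffices to prove the first statement. By continuity we may assume that $Z(1,u)>Z(1,v)$ for all $u>v$. Let $u$ minimize $h(u)-mtu$ on $[v,1]$. Then \eqref{K} gives $Z(u,v)\ge h(u)$, while (P2) gives $h(u)-Z(u,v)\ge Z(1,u)-Z(1,v)$. Hence $u=v$. Using (P2) and \eqref{K} once more,
\[
Z(c,0)-Z(v,0)\ge Z(c,v)-h(v)\ge mt(c-v).\qedhere
\]
\end{proof}

\section{Output of the sweeps}\label{sec:out}

We now prove Theorem \ref{core}, so the profile is assumed to be reduced. The argument for (a) is modelled on Schnirelmann's inequality for the density of a sumset. Parts (b) and (c) correspond to Mann's sharper inequality \cite{Mann}.

\subsection{Proof of (a)}
Put $A=\supp q$ and $C=\supp(1-p)$. By (P4), $\pi_1\ge\dots\ge\pi_n$. So \eqref{diag} gives $p\ge\pi_m$ and $q\le\pi_{m+1}$, and $(p,q)$ is $t$-admissible almost everywhere. By Lemma \ref{persist} and Lebesgue differentiation, $p\ge t$ almost everywhere on $A$, and $q\le\kappa$ almost everywhere on $C$. Consequently,
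\begin{equation}\label{ptwise}
p\ge t+\kappa q\ \text{ a.e.\ on }A,\qquad p-q\ge t\ \text{ a.e.\ on }A\cap C.
\end{equation}
Since $0\in A$, each component of $[0,1]\setminus A$ has its left endpoint in $A$. On such a component $q$ vanishes, and the average of $p$ is at least $t$ by Lemma \ref{persist}. Hence $\bar p\ge t+\kappa\bar q$. This is the first inequality in (a), and the second is its dual. \qed

\medskip
The other two parts use the following lemma.

\begin{lemma}\label{glue}
Let $p,q:[0,1]\to[0,1]$ be any measurable functions, and put $A=\supp q$ and $C=\supp(1-p)$. Suppose that $p-q\ge t$ almost everywhere on $A\cap C$, and that
\begin{equation}\label{mann}
\int_x^yq+\int_y^z(1-p)\le\kappa(z-x)\qquad\text{whenever }x\in A,\ y\in C,\ x\le y\le z\le1.
\end{equation}
Then $\int_x^z(p-q)\ge t(z-x)$ whenever $x\in A$, $z\in C$ and $x\le z$.
\end{lemma}

\begin{proof}
Let $\Gamma(u)=\int_0^u(p-q-t)$. If $p=1$ on $[x,y]$ and $q=0$ on $[y,z]$ almost everywhere, then \eqref{mann} reads $\Gamma(z)\ge\Gamma(x)$.

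Now let $x\in A$, $z\in C$ and $x<z$. By treating the components of $(x,z)\setminus(A\cap C)$ separately, we may assume that $(x,z)$ does not meet $A\cap C$. Starting from any $x_0\in(A\setminus C)\cap[x,z)$, define
\[
y_j=\min(C\cap[x_j,z]),\qquad x_{j+1}=\min\big((A\cup\{z\})\cap[y_j,z]\big),
\]
and stop if $x_{j+1}=z$. The first paragraph gives $\Gamma(x_{j+1})\ge\Gamma(x_j)$. If the process never stops, then $x_j$ converges to a point of $A\cap C$, which must be $z$. In either case $\Gamma(z)\ge\Gamma(x_0)$.

If $x\notin C$, take $x_0=x$. Otherwise, put $x'=\inf((A\cup\{z\})\cap(x,z])$. The first paragraph with $y=x$ gives $\Gamma(x')\ge\Gamma(x)$. The second paragraph and continuity give $\Gamma(z)\ge\Gamma(x')$.
\end{proof}

\subsection{Proof of (b)}
By duality, assume $m=1$. In view of \eqref{ptwise} and Lemma \ref{glue}, it suffices to verify \eqref{mann} for the functions in \eqref{pq}. If $\int_x^yq=0$, this follows from Lemma \ref{persist}. Otherwise, by approximating $y$ and replacing $z$ by $\max\{y,z\}$, we may assume that $x<y<1$ and that $Z(\cdot,0)$ has a derivative less than $1$ at $y$. Fix $0<\varrho<\int_x^yq$. We use one sweep to locate an active index, and then start a second sweep from that index.

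\smallskip
\emph{The first sweep.} For $1\le k<n$, put $\phi_k(b)=\max\{x,y-kb\}$, and let $\phi=(\phi_1,\dots,\phi_{n-1})$. By (P2),
\[
H(z,\phi(0))-H(z,\phi(y-x))\ge Z(1,y)-Z(1,x)>(n-1)\varrho.
\]
Let $b_k$ be the largest $b\le(y-x)/k$ with $k\beta(b)\le\varrho$. Then $b_1\ge\dots\ge b_{n-1}>0$ and $\sum_kk\beta(b_k)\le(n-1)\varrho$.

Take $\eps>0$ with $n\eps<\min\{b_{n-1},1-y\}$. Partition $[0,y-x]$ into intervals of length at most $\eps$, with all $b_k$ and all $(y-x)/k$ among the endpoints. By the preceding inequalities, one of these intervals $[b,b']$ satisfies
\begin{equation}\label{excess}
H(z,\phi(b))-H(z,\phi(b'))>\sum_{k\le N}k\big(\beta(b')-\beta(b)\big),\qquad N=\#\{k:b_k\ge b'\}.
\end{equation}
Define $\psi_k=\phi_k(b')$ for $k\le N$, and $\psi_k=\phi_k(b)$ for $k>N$. This vector is nonincreasing, because $b\ge b_{n-1}>n\eps$ when $N<n-1$.

If $N\ge1$, the index $1$ is deficient at $(y,\psi)$ by the choice of $y$. By \eqref{sweep2}, the difference $H(y,\phi(b))-H(y,\psi)$ is at most the right side of \eqref{excess}. This is trivial if $N=0$. By (P2), the same bound holds with first coordinate $z$. Hence $H(z,\psi)>H(z,\phi(b'))$.

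Raise $\phi(b')$ to $\psi$ one coordinate at a time, from left to right. For some $k>N$, the value of $H(z,\cdot)$ increases while the $k$-th coordinate is being raised. So the index $k+1$ is active at a point
\begin{equation}\label{pivot}
(z,\psi_1,\dots,\psi_{k-1},v,\phi_{k+1}(b'),\dots,\phi_{n-1}(b')),
\end{equation}
where $\phi_k(b')\le v<\phi_k(b)$. The choice of the partition gives $b_k<b'\le(y-x)/k$. Therefore
\begin{equation}\label{vfacts}
x\le y-kb'\le v<y-kb,\qquad k\beta(b')>\varrho.
\end{equation}

\smallskip
\emph{The second sweep.} Put $b^\pm=b\pm n\eps$ and
\[
\hat a=(z,\ v+(k-1)b^-,\dots,v+b^-,\ v,\ \phi_{k+1}(b'),\dots,\phi_{n-1}(b')).
\]
This vector lies below \eqref{pivot}, so $k+1$ is active at $\hat a$. Its first $k$ gaps are nonincreasing, and its other gaps are at most $b^+$.

Consider the vectors $a\in\Delta$ with $a\ge\hat a$ that differ from $\hat a$ only in coordinates $2,\dots,k$ and satisfy $g_1(a)\ge\dots\ge g_k(a)$ and $H(a)=H(\hat a)$. Choose one with the largest coordinate sum. It is unimodal above $b^+$, and its lower corners $l$ above $b^+$ satisfy $l\le k+1$. Those with $l\le k$ are active by maximality. For $l=k+1$, we have
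\[
H(a+r\be_l)\ge H(\hat a+r\be_l)>H(\hat a)=H(a).
\]
So \eqref{gen} applies with $b_0=b^+$.

Put $\chi(r)=\min_{j\le k+1}(a_j+(j-1)r)$. This concave function increases from $v$ to $z$ on $[0,1]$, has slope at most $k$, and equals $a[r]_1$ for $r\ge b^+$. Keeping only the first term in \eqref{gen} and using \eqref{abel}, we obtain
\begin{equation}\label{second}
H(\hat a)-H(a[b^+])\ge\int_{b^+}^1\chi'T'\ge t(z-v)-kT(b^+).
\end{equation}
Let $\check a$ be $\hat a$ with its first coordinate lowered to $v+kb^-=y-O(\eps)$. All gaps of $\check a$ are at most $b^+$, so $\check a\le a[b^+]$. By (P2), the left side of \eqref{second} is therefore at most $\int_y^zp+O(\eps)$. By \eqref{vfacts},
\[
kT(b^+)=kb^+-k\beta(b^+)\le y-v-\varrho+O(\eps).
\]
Thus \eqref{second} gives
\[
\varrho+\int_y^z(1-p)\le\kappa(z-v)+O(\eps)\le\kappa(z-x)+O(\eps).
\]
Letting $\eps\to0$ and $\varrho\to\int_x^yq$ proves \eqref{mann}. \qed

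\subsection{Proof of (c)}
The hypothesis says that $t>2n\kappa$. Put
\[
\Phi(u)=H(1^{m-1},u,0^{n-m}),\quad\Psi(v)=H(1^m,v,0^{n-m-1}),\quad P=\Phi',\quad Q=\Psi'.
\]
Lemma \ref{persist} gives $h(u)\ge Z(u,0)\ge mtu$. Since $mt-(n-m+1)\kappa\ge m-1$, inequality \eqref{F} with $k=m-1$ gives $\Phi(0)=m-1$; for $m=1$ this is trivial. Dually, $\Psi(1)=h(1)$. As $\Phi(1)=\Psi(0)=Z(1,0)$, our goal becomes
\begin{equation}\label{goal}
\int_0^1(P-Q)\ge t.
\end{equation}

Let $U$ be the set of $u\in(0,1)$ at which $P(u)$ exists and is less than $1$. Let $V$ be the set of $v\in[0,1)$ such that $\Psi(v')>\Psi(v)$ for all $v'>v$.

For $u\in U$, consider the vectors $\xi$ with $1\ge\xi_1\ge\dots\ge\xi_m=u$ that have nondecreasing gaps and satisfy
\[
H(\xi,0^{n-m})+\sum_{k<m}(1-\xi_k)=\Phi(u).
\]
The vector $(1^{m-1},u)$ is one of them. Choose one with the smallest coordinate sum, and put $c=\xi_1$.

For $v\in V$, consider the vectors $\zeta$ with $v=\zeta_{m+1}\ge\dots\ge\zeta_n\ge0$ that have nonincreasing gaps and satisfy $H(1^m,\zeta)=\Psi(v)$. Choose one with the largest coordinate sum, and put $w=\zeta_n$. By (P1), for small $r>0$,
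\begin{equation}\label{incr}
\begin{split}
H(\xi,0^{n-m})-H((\xi,0^{n-m})-r\be_m)&\le\Phi(u)-\Phi(u-r)<r,\\
H((1^m,\zeta)+r\be_{m+1})-H(1^m,\zeta)&\ge\Psi(v+r)-\Psi(v)>0.
\end{split}
\end{equation}

\begin{claim}\label{short}
If $w\le u$ and $w<c$, then $(c-u)+(\min\{c,v\}-w)<(c-w)/2$.
\end{claim}

\begin{proof}
Put $L=c-w$, $a=(\xi,w^{n-m})$ and $a'=(1^m,\zeta)\wedge c\one$. Both vectors are unimodal. Put
\[
X=\sum_{k\le m}(c-\xi_k)\ge c-u,\qquad Y=\sum_{k>m}(a_k'-w)\ge\min\{c,v\}-w.
\]

Every upper corner $i$ of $a$ satisfies $i\le m$. If $i<m$, lowering $\xi_i$ slightly keeps the gaps of $\xi$ nondecreasing, so $i$ is deficient at $(\xi,0^{n-m})$ by minimality. For $i=m$, the same follows from \eqref{incr}. So all upper corners are deficient at $a$. By \eqref{up} and (P1),
\[
h(c)-h(w)\le\kappa((n-m)L+X)+mL-X.
\]

Every lower corner $l$ of $a'$ satisfies $l>m$ and $a_l'=\zeta_l$. If $l>m+1$, raising $\zeta_l$ slightly keeps the gaps of $\zeta$ nonincreasing, so $l$ is active at $(1^m,\zeta)$ by maximality. For $l=m+1$, use \eqref{incr}. So all lower corners are active at $a'$, and \eqref{low} gives
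\[
h(c)-h(w)\ge H(a')-h(w)\ge t(mL+Y).
\]
Comparing the two bounds yields $t(X+Y)\le n\kappa L<tL/2$.
\end{proof}

We apply the claim in three situations.

\smallskip
\emph{The case $v<u$.} The claim gives $(c-u)+(v-w)<u-v$. So $u-v$ is the unique largest gap of $(\xi,\zeta)$. At this point $m$ is deficient and $m+1$ is active, by \eqref{incr}. Apply both parts of Lemma \ref{single} with $i=m$, $l=m+1$ and $[b_0,b_1]=[u-v-r,u-v]$, for small $r>0$. With (P2) and \eqref{incr}, we get
\begin{align*}
\Phi(u)-\Phi(u-r)&\ge T(u-v)-T(u-v-r),\\
\Psi(v+r)-\Psi(v)&\le\beta(u-v)-\beta(u-v-r).
\end{align*}
Almost everywhere, $P=1$ outside $U$ and $Q=0$ outside $V$. Hence each $v\in V$ satisfies $1-P(u)\le\beta'(u-v)$ for almost every $u>v$, and each $u\in U$ satisfies $Q(v)\le\beta'(u-v)$ for almost every $v<u$.

Put $A=\supp Q\subset\overline V$ and $C=\supp(1-P)\subset\overline U$. Integrating and taking limits, we find for $x\le y\le z$ that
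\begin{align*}
\int_y^z(1-P)&\le\beta(z-x)-\beta(y-x)&&\text{if }x\in A,\\
\int_x^yQ&\le\beta(y-x)&&\text{if }y\in C.
\end{align*}
Adding these gives \eqref{mann} for $(P,Q)$. They also show that $P\ge t$ almost everywhere on $A$, and $Q\le\kappa$ almost everywhere on $C$.

\smallskip
\emph{The case $v=u$.} Now the claim forces $c=w=u$, so $(\xi,\zeta)=u\one$. By \eqref{incr} and (P2),
\begin{align*}
\Phi(u)-\Phi(u-r)&\ge Z_m(u,u-r)-Z_{m-1}(u,u-r),\\
\Psi(u+r)-\Psi(u)&\le Z_{m+1}(u+r,u)-Z_m(u+r,u).
\end{align*}
By (P4), $P\ge\pi_m$ and $Q\le\pi_{m+1}$ almost everywhere on $U\cap V$. So $(P,Q)$ is $t$-admissible almost everywhere on $[0,1]$. Together with the previous case, this gives $P-Q\ge t$ almost everywhere on $A\cap C$. Thus Lemma \ref{glue} applies to $(P,Q)$.

\smallskip
\emph{The endpoints.} Since the profile is reduced, $\int Q=h(1)-Z(1,0)>0$. Let $v_0=\min A$, which belongs to $V$. The number $w$ attached to $v_0$ satisfies $Z(1,w)\le\Psi(v_0)=Z(1,0)$, so $w=0$. A point $u\in U$ with $u\le v_0$ would then contradict Claim \ref{short}. Hence $P-Q=1$ almost everywhere on $[0,v_0]$, and $C\subset[v_0,1]$.

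Dually, $C$ is nonempty and $P-Q=1$ almost everywhere on $[u_0,1]$, where $u_0=\max C$. Applying Lemma \ref{glue} on $[v_0,u_0]$ proves \eqref{goal}. This completes the proof of Theorem \ref{core}. \qed

\section{Examples}

We prove Theorem \ref{thm3}. The construction is a higher-degree version of the lattice examples that go back to Kaufman and Mattila \cite{KM}. We repeat it over many blocks of digits in order to control the packing dimension; compare the almost regular planar examples of Orponen and Ren \cite{OR}.

For $S\subset\mathbb N$, let $C(S)$ be the set of sums $\sum_{r\in S}\epsilon_r2^{-r}$ with $\epsilon_r\in\{0,1\}$. Put $N_0=1$. Choose integers $M_j\ge2^jN_{j-1}/t$ inductively, and put $N_j=j^2M_j$. For $0\le d\le1$, define
\[
R_j(d)=\{iM_j+r:i\ge0,\ 1\le r\le\lfloor dM_j\rfloor\}.
\]
Let $S_0$ agree with $R_j(t)$ on $(N_{j-1},N_j]$, for every $j\ge1$. For $1\le k\le n$, with $d_k$ as in \eqref{dk}, let $S_k$ agree with
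\[
\{r:\lfloor d_kr\rfloor>\lfloor d_k(r-1)\rfloor\}\ \text{ on }(N_{j-1},jM_j],\qquad R_j(d_k)\ \text{ on }(jM_j,N_j].
\]
None of these sets contains $1$.

The set $S_0$ has lower density at least $t$, since its elements come at the start of each period. The set $S_k$ has density $d_k$, since the period $M_j$ is used only beyond $jM_j$. By the mass distribution principle and box counting, $\Theta=C(S_0)$ has dimension at least $t$, and $E=\prod_{k=1}^nC(S_k)$ has Hausdorff and packing dimension $\sum d_k=\alpha$.

Fix $\theta\in\Theta$ and $j$. Write $M=M_j$, $L=j^2$ and $N=LM$. Since $N_{j-1}\le\lfloor tM\rfloor$,
\[
\theta=\sum_{i<L}2^{-iM}\theta_i+O(2^{-N}),\qquad\theta_i\in2^{-\lfloor tM\rfloor}\mathbb Z\cap[0,1].
\]
Split $E$ into at most $2^{njM}=2^{o(N)}$ pieces according to the first $jM$ digits of the coordinates. After a translation, the points of a piece satisfy
\[
x_r=\sum_{i<L}2^{-iM}x_{r,i}+O(2^{-N}),\qquad x_{r,i}\in2^{-\lfloor d_rM\rfloor}\mathbb Z\cap[0,1],
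\]
and $x_r=0$ if $d_r=0$.

For the moment curve, $\ell_k(\theta,x)=\sum_{r\ge k}x_r\theta^{r-k}/(r-k)!$. Suppose that $d_k<1$. Every $r\ge k$ with $d_r>0$ then satisfies $d_r+(r-k)t=d_k$. Expanding the products gives
\[
n!\,\ell_k(\theta,x)=\sum_{i<L}2^{-iM}z_i+O(L^n2^{-N}),\qquad z_i\in2^{-\lfloor d_kM\rfloor}\mathbb Z,\quad|z_i|\lesssim L^n.
\]
So $\ell_k(\theta,E)$ is covered by
\[
2^{o(N)}(CL^n2^{d_kM})^L=2^{(d_k+o(1))N}
\]
intervals of length $2^{-N}$. This is trivially true when $d_k=1$. Taking the product over $k\le m$ and letting $j\to\infty$, we conclude that $\dim\Pi_\theta(E)\le F(\alpha,t)$ for every $\theta\in\Theta$. \qed

\end{document}
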